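\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\di}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Mixing Gibbs measures for nonlinear wave equations\\ in finite volume}
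\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We exhibit nonlinear Hamiltonian PDEs in a bounded domain whose Gibbs measure is mixing, and in fact Bernoulli, at every temperature. The equations are local and autonomous, have smooth nondegenerate coefficients, and contain neither noise nor a reservoir. They have the form $Mu_{tt}+Lu+f(u)=0$, with $M$ and $L$ elliptic of the same order. The main hypothesis is that the Lipschitz constant of $f$, multiplied by a uniform bound for $(L-zM)^{-1}$, is less than one. We also show that time averages concentrate at the rate $T^{-1/2}$ and that, if $f(0)=0$, every nonzero finite energy solution moves to infinite frequency. The result applies to an open set of equations on the circle, and to the regularized sine-Gordon equation
$u_{tt}-4u_{xxtt}-((1+4x)u_x)_x+\sin u=0$ on $(0,1)$ with fixed ends.
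\end{abstract}

\section{Introduction}

Our subject is the long time behaviour, at thermal equilibrium, of the wave equation
\begin{equation}\label{pde}
\rho\,u_{tt}-(b\,u_{xtt})_x-(a\,u_x)_x+c\,u+f(x,u)=0
\end{equation}
on the circle $\T$, or on a bounded interval with Dirichlet conditions. The coefficients are smooth functions of $x$, with $\rho,a,b>0$ and $c\ge0$. The term containing $b$ is the lateral inertia of Love's theory of rods. It also occurs in continuum approximations of atomic chains \cite{Ros} and in the regularized sine-Gordon equation \cite{BC}. Equation \eqref{pde} is Hamiltonian, with energy
\[
H=\int\Big(\tfrac12\big(\rho u_t^2+bu_{xt}^2+au_x^2+cu^2\big)+\int_0^uf(x,s)\di s\Big)\di x .
\]
Its Gibbs measure at temperature $\theta>0$ is formally $\mu=Z^{-1}e^{-H/\theta}\di u\di u_t$. The law of $u$ under $\mu$ is the same as for the ordinary nonlinear string, which is the case $b=0$.

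Since the experiment of Fermi, Pasta and Ulam \cite{FPU} one would like to know whether an isolated nonlinear field forgets its initial state. Invariance of Gibbs measures has been established for many equations, from \cite{Fr,LRS,Bou,MV} to \cite{BDNY}, but invariance only gives recurrence. The following basic question has remained open:
\begin{center}
\emph{Is there a nonlinear Hamiltonian PDE in a bounded domain whose Gibbs measure is mixing?}
\end{center}
We know of no example in the literature. The difficulty is that for the usual equations the linear flow in a bounded domain is almost periodic, so that mixing would have to be produced by the nonlinearity alone. We answer the question affirmatively, with the following much stronger property.

\begin{definition}\label{def:B}
A flow $\Phi_t$ preserving a probability measure $\mu$ is {\em Bernoulli} if, for every $t\ne0$, the map $\Phi_t$ is isomorphic, up to null sets, to the shift of a two-sided sequence of independent, identically distributed random variables.
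\end{definition}

A Bernoulli flow is ergodic and mixing of all orders. We prove that the Gibbs dynamics of \eqref{pde} is Bernoulli at every temperature for a nonempty open set of coefficients and nonlinearities on $\T$ (Theorem \ref{thm:circle}). We prove the same for the explicit equation
\begin{equation}\label{SG}
u_{tt}-4u_{xxtt}-\big((1+4x)u_x\big)_x+\sin u=0,\qquad u(t,0)=u(t,1)=0
\end{equation}
(Theorem \ref{thm:SG}). The method needs $b>0$, a nonconstant ratio $a/b$, and a bound on $\pa_uf$. It says nothing about the cubic wave and Schr\"odinger equations.

\medskip
The mechanism is as follows. Write \eqref{pde} as $Mu_{tt}+Lu+f(u)=0$. Both $M$ and $L$ have order two, so $M^{-1}L$ has order zero, with symbol $a(x)/b(x)$. A short wave located near $x$ oscillates at the frequency $\sqrt{a(x)/b(x)}$. If this frequency depends on $x$, neighbouring points dephase and the wave drifts to ever smaller scales. The small scales therefore act as a heat bath contained in the equation itself. The quantitative form of this statement is the resolvent bound
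\begin{equation}\label{intro.G}
\Gamma:=\sup_{z\notin\R}\norm{(L-zM)^{-1}}_{L^2\to L^2}<\infty ,
\end{equation}
which has to hold also at the edges of the spectrum. It contains no spatial weight, so it can be played against a nonlinearity acting on the whole domain.

Let $\Phi_t$ be the nonlinear flow and $e^{tB}$ the linear one. We show that, if $\Gamma\operatorname{Lip}(f)<1$, the wave operator
\begin{equation}\label{intro.W}
\Omega=\lim_{t\to+\infty}e^{tB}\Phi_{-t}
\end{equation}
exists in $L^2(\mu)$ and conjugates the Gibbs dynamics to a Gaussian one. The existence of the limit is the delicate point. Along a typical solution the force $f(u(t))$ is stationary and does not decay, while a smooth linear wave decays in $L^2$ no faster than $1/t$. So Cook's integral cannot be estimated in absolute value. Instead, we deduce from \eqref{intro.G} that two solutions whose difference has finite energy are close in $L^2_tL^2_x$. The Poincar\'e inequality for $\mu$ turns this into an almost orthogonality of the forces at different times, and square integrability of linear waves then suffices. Injectivity of $\Omega$ follows by applying \eqref{intro.G} to a stationary pair of solutions with the same image.

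\medskip
We close with an account of related work. Ergodicity is known for many equations to which damping and noise have been added, see for instance \cite{Tol}. For deterministic systems with infinitely many degrees of freedom, the classical results use an infinite volume. Harmonic crystals with absolutely continuous spectrum are Bernoulli \cite{LL}, and our Lemma \ref{lem:gauss} is a version of that argument. McKean \cite{McK} proved ergodicity for the sinh-Gordon equation on the line, and Jak\v si\'c and Pillet \cite{JP} proved mixing for finitely many degrees of freedom coupled to an infinitely extended free field. Wave operators were used to conjugate interacting and free thermal dynamics by Botvich and Malyshev \cite{BM} and by Maassen \cite{Maa}, for quantum systems with a weak localized interaction and time integrable correlations. A smallness condition of the form $\Gamma\operatorname{Lip}(f)<1$ goes back, for linear perturbations, to Kato \cite{Kato}.

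Continuous spectrum caused by a variable local frequency is familiar in plasma physics \cite{Bar}. Colin de Verdi\`ere and Saint-Raymond \cite{CSR} and Dyatlov and Zworski \cite{DZ} showed how operators of order zero on compact surfaces carry energy to small scales. Maspero \cite{Mas} obtained growth of Sobolev norms for linear Schr\"odinger equations by combining a conservation law with the decay of weak norms that such an operator produces. We use the same deduction in Theorem \ref{thm:cascade}. The compactness argument by which we prove \eqref{intro.G} on $\T$ is similar to the one of Wei, Zhang and Zhao \cite{WZZ} for the Rayleigh equation.

\section{The abstract result}

Let $\cH$ be a real, separable, infinite dimensional Hilbert space, with scalar product $\la\cdot,\cdot\ra$ and norm $\norm\cdot$. Let $\cV$ be a Hilbert space densely embedded in $\cH$, so that $\cV\subset\cH\subset\cV'$. Spaces and operators are complexified when a complex parameter appears. We study
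\begin{equation}\label{abs}
M\ddot u+Lu+f(u)=0
\end{equation}
under three assumptions.

\medskip\noindent
{\bf Assumption I: Linear dynamics of order zero.}
\begin{itemize}
\item[(i)] The operators $M,L\colon\cV\to\cV'$ are bounded, symmetric and coercive.
\item[(ii)] The embedding $\cV\subset\cH$ is Hilbert--Schmidt.
\item[(iii)] The operator $A:=M^{-1}L$ extends to a bounded operator on $\cH$.
\end{itemize}
The \emph{phase space} is $\cX:=\cH\times\cH$. The \emph{energy space} is $\cE:=\cV\times\cV$, with
\[
\norm{(u,v)}_\cE^2:=\la Lu,u\ra+\la Mv,v\ra .
\]
The operator $B(u,v):=(v,-Au)$ is bounded on $\cX$. On $\cE$ it is bounded, invertible and skew-adjoint, so $e^{tB}$ is an orthogonal group on $\cE$.

\medskip\noindent
{\bf Assumption II: Uniform resolvent bound.}
\[
\Gamma:=\sup_{z\in\C\setminus\R}\norm{(L-zM)^{-1}}_{\cH\to\cH}<\infty .
\]
By continuity the same bound holds for real $z\le0$. The case $z=0$ gives
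\begin{equation}\label{coer}
\norm u^2\le\Gamma\la Lu,u\ra,\qquad u\in\cV .
\end{equation}

\noindent
{\bf Assumption III: The nonlinearity.} We have $f=\nabla F$ with $F\in C^1(\cH,\R)$. The map $f\colon\cH\to\cH$ is Lipschitz with constant $\ell$, and
\[
\kappa:=1-\ell\,\Gamma>0 .
\]

In the variable $U=(u,\dot u)$, equation \eqref{abs} reads
\begin{equation}\label{ode}
\dot U=BU-\big(0,M^{-1}f(u)\big).
\end{equation}
This vector field is globally Lipschitz both on $\cX$ and on $\cE$. We denote its flow by $\Phi_t$. On $\cE$ the flow conserves
\[
H(U):=\tfrac12\norm U_\cE^2+F(u),
\]
and by \eqref{coer} the function $H-\frac\kappa2\norm\cdot_\cE^2$ is convex.

Fix $\theta>0$. Let $(e_n)$ be an orthonormal basis of $\cE$ and $(\gamma_n)$ independent standard Gaussian variables. By Assumption I (ii) the series
\begin{equation}\label{series}
\sqrt\theta\sum_n\gamma_ne_n
\end{equation}
converges almost surely in $\cX$. Its law $\mu_0$ does not depend on the basis. The \emph{Gibbs measure} is the probability measure
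\[
\mathrm d\mu:=Z^{-1}e^{-F(u)/\theta}\di\mu_0 .
\]

\begin{theorem}\label{thm:main}
Let Assumptions {\rm I--III} hold. For every $\theta>0$ the Gibbs measure is well defined and invariant, and $(\cX,\mu,\Phi_t)$ is a Bernoulli flow. Moreover:
\begin{itemize}
\item[(i)] The limit \eqref{intro.W} exists in $L^2(\mu;\cX)$. It is an isomorphism of measure spaces from $(\cX,\mu)$ to $(\cX,\mu_0)$, and for each $t$ one has $\Omega\circ\Phi_t=e^{tB}\Omega$ almost everywhere.
\item[(ii)] There is $c_0>0$, independent of $\theta$, with the following property. For every $1$-Lipschitz function $\cO\colon\cH\to\R$ and all $T,r>0$,
\begin{equation}\label{LLN}
\mu\Big\{\Big|\frac1T\int_0^T\cO(u(t))\di t-\int\cO\di\mu\Big|>r\Big\}\le2\exp\Big(-\frac{c_0Tr^2}{\theta}\Big).
\end{equation}
\end{itemize}
\end{theorem}

The second result concerns finite energy solutions, which form a $\mu$-null set.

\begin{theorem}\label{thm:cascade}
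Assume in addition that $f(0)=0$. For every $U\in\cE\setminus\{0\}$,
\[
\inf_{t\in\R}\norm{\Phi_tU}_\cE>0,\qquad
\int_\R\norm{\Phi_tU}_\cX^2\di t<\infty,\qquad
\lim_{|t|\to\infty}\norm{\Phi_tU}_\cX=0 .
\]
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item Mixing implies approach to equilibrium. If the initial datum has a law that is absolutely continuous with respect to $\mu$, then the probability of each Borel set at time $t$ tends to its Gibbs probability.
\item There is no conflict with conservation of energy, because the energy is infinite $\mu$-almost surely.
\item Replacing $L$ by $\Lambda L$ replaces $\Gamma$ by $\Gamma/\Lambda$. Hence every Lipschitz gradient $f$ is admissible once the medium is stiff enough. Some restriction on $f$ is necessary, see Remark \ref{rem:nec}. Ours makes the energy convex, and it excludes nonlinearities such as $u^3$.
\item In the applications $\cH=L^2$ and $\cV$ is $H^1$ or $H^1_0$. Interpolation gives $\norm U_{H^1}^s\le C\norm U_{L^2}^{s-1}\norm U_{H^s}$ for $s>1$. By Theorem \ref{thm:cascade}, \emph{every} nonzero finite energy solution therefore satisfies
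\begin{equation}\label{growth}
\lim_{|t|\to\infty}\norm{\Phi_tU}_{H^s}=\infty,\qquad
\int_\R\norm{\Phi_tU}_{H^s}^{-2/(s-1)}\di t<\infty ,
\end{equation}
where the norm is set to $\infty$ outside $H^s$. In particular there are no nonzero periodic or almost periodic solutions of finite energy.
\end{enumerate}

\section{Proof of the abstract result}

There are three steps. We first prove that $\mu$ is invariant and satisfies a concentration inequality. We then derive deterministic smoothing estimates, which already give Theorem \ref{thm:cascade}. Finally we combine the two to construct and invert the wave operator.

\subsection{Invariance and concentration}

Invariance is proved by the usual Galerkin method \cite{Fr,Bou}.

\begin{lemma}\label{lem:gibbs}
The measure $\mu$ is well defined and $\Phi_t$-invariant, and $\int\norm U_\cX^2\di\mu<\infty$. Suppose that $\Psi\colon\cX\to\R$ is Lipschitz and
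\[
|\Psi(U+k)-\Psi(U)|\le K\norm k_\cE\qquad\text{for all }U\in\cX,\ k\in\cE .
\]
Then, with $\bar\Psi=\int\Psi\di\mu$,
\begin{equation}\label{conc}
\int(\Psi-\bar\Psi)^2\di\mu\le\frac{\theta K^2}\kappa,\qquad
\mu\{|\Psi-\bar\Psi|>r\}\le2\exp\Big(-\frac{\kappa r^2}{2\theta K^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Under $\mu_0$ the component $u$ has the trace class covariance $\theta L^{-1}$, whose norm is at most $\theta\Gamma$. Hence $\exp(\alpha\norm u^2/2\theta)$ is integrable whenever $\alpha\Gamma<1$. For every $\alpha>\ell$ we have $|F(u)|\le C_\alpha+\frac\alpha2\norm u^2$. Since $\ell\Gamma<1$, it follows that $e^{-F/\theta}\in L^p(\mu_0)$ for some $p>1$. Thus $\mu$ is well defined and has moments of all orders.

Let $\Pi_N$ be the orthogonal projection in $\cH$ onto the first $N$ eigenvectors of the compact operator $M^{-1}$. It is also orthogonal for the scalar product $\la M\cdot,\cdot\ra$. The spaces $\cX_N=(\Pi_N\cH)^2$ have dense union in $\cE$. Let $\Phi^N_t$ be the flow on $\cX$ of
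\[
\dot u=\Pi_Nv,\qquad\dot v=-\Pi_N\big(Au+M^{-1}f(u)\big).
\]
It leaves $\cX_N$ invariant, and there it preserves $H$ and the Lebesgue measure. So it preserves the probability measure $\mu_N$ on $\cX_N$ with density proportional to $e^{-H/\theta}$. By Gronwall's lemma, for fixed $t$ the maps $\Phi^N_t$ are Lipschitz on $\cX$ uniformly in $N$, and they converge pointwise to $\Phi_t$.

Choose the basis in \eqref{series} so that its first $2N$ elements span $\cX_N$ for every $N$. Call $U$ the sum of the series and $U^N=(u^N,v^N)$ the sum of its first $2N$ terms. Then $\mu_N$ is the law of $U^N$, weighted by $e^{-F(u^N)/\theta}$ and normalized. Almost surely $U^N\to U$, and hence $\Phi^N_tU^N\to\Phi_tU$. Since $U^N$ is a conditional expectation of $U$, Jensen's inequality and the quadratic bound on $F$ show that the weights are bounded in $L^p$. In the same way $\exp(C\norm{U^N}_\cX)$ is bounded in $L^1$ for each $C$. By uniform integrability,
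\begin{equation}\label{limN}
\int G\circ\Phi^N_t\di\mu_N\longrightarrow\int G\circ\Phi_t\di\mu
\end{equation}
for every $t$ and every continuous $G$ of at most exponential growth. The left side does not depend on $t$, so $\mu$ is invariant.

Now apply Theorem \ref{thm:BE} to $\mu_N$, with the Euclidean norm $\norm\cdot_\cE$ on $\cX_N$ and $\eta=\kappa/\theta$. Both of its inequalities pass to the limit by \eqref{limN} with $t=0$. The first gives the variance bound. The second gives the tail bound by Chebyshev's inequality.
\end{proof}

\subsection{Smoothing estimates}

For $g\in L^2(0,T;\cH)$ let $\cK g$ be the solution $w$ of
\begin{equation}\label{forced}
\ddot w+Aw=M^{-1}g
\end{equation}
with $w(0)=\dot w(0)=0$. For $h\in\cE$ we write $e^{tB}h=(u_h(t),v_h(t))$, so that $v_h=\dot u_h$.

\begin{lemma}\label{lem:lin}
\begin{itemize}
\item[(i)] For every $T>0$, $\ \norm{\cK g}_{L^2(0,T;\cH)}\le\Gamma\norm g_{L^2(0,T;\cH)}$.
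\item[(ii)] There is $C_0$ such that $\norm{e^{tB}h}_{L^2(\R;\cX)}\le C_0\norm h_\cE$ for all $h\in\cE$. Moreover $\norm{e^{tB}h}_\cX\to0$ as $|t|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Extend $g$ by zero for $t>T$. Then $(w,\dot w)$ is bounded in $\cE$. For $\Re s>0$ the Laplace transforms satisfy $\hat w(s)=(L+s^2M)^{-1}\hat g(s)$, and $-s^2$ is either nonreal or negative. Assumption II and Plancherel's theorem on the line $\Re s=\varepsilon$ give
\[
\norm{e^{-\varepsilon t}w}_{L^2(0,\infty;\cH)}\le\Gamma\norm{e^{-\varepsilon t}g}_{L^2(0,\infty;\cH)} .
\]
Let $\varepsilon\to0$.

(ii) Let $g\in L^2(\R;\cH)$ have compact support, and let $w$ solve \eqref{forced} and vanish for large negative times. By (i), $\norm w_{L^2(\R;\cH)}\le\Gamma\norm g_{L^2(\R;\cH)}$. Since $A$ and $M^{-1}$ are bounded on $\cH$, the same bound with another constant holds for $\ddot w$, and then for $\dot w$ by interpolation. Put
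\[
k:=\int_\R e^{-sB}\big(0,M^{-1}g(s)\big)\di s .
\]
For large $t$ we have $(w,\dot w)(t)=e^{tB}k$. The energy identity gives
\[
\tfrac12\norm k_\cE^2=\int_\R\la g,\dot w\ra\di t\le C\norm g_{L^2(\R;\cH)}^2 .
\]
As $\la h,k\ra_\cE=\int\la v_h(s),g(s)\ra\di s$, duality yields $\norm{v_h}_{L^2(\R;\cH)}\le C\norm h_\cE$. The bound for $u_h$ follows from $u_h=v_{B^{-1}h}$. Finally $t\mapsto e^{tB}h$ belongs to $H^1(\R;\cX)$, so it tends to zero at infinity.
\end{proof}

The next estimate holds around every solution, including those of infinite energy.

\begin{proposition}\label{prop:nl}
Let $U\in\cX$ and $k\in\cE$. Let $u(t)$ and $\tilde u(t)$ be the first components of $\Phi_tU$ and $\Phi_t(U+k)$. Then
\begin{equation}\label{nl}
\norm{\tilde u-u}_{L^2(\R;\cH)}\le\frac{C_0}\kappa\norm k_\cE .
\end{equation}
\end{proposition}

\begin{proof}
For $t\ge0$, Duhamel's formula reads
\begin{equation}\label{duh}
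\tilde u-u=u_k-\cK\big(f(\tilde u)-f(u)\big).
\end{equation}
By Lemma \ref{lem:lin} (i), the norm of the last term in $L^2(0,T;\cH)$ is at most $\ell\Gamma\norm{\tilde u-u}_{L^2(0,T;\cH)}$, which is finite. Hence $\kappa\norm{\tilde u-u}_{L^2(0,T;\cH)}\le\norm{u_k}_{L^2(0,T;\cH)}$. The same holds on $(-T,0)$ by time reversal. Let $T\to\infty$ and use Lemma \ref{lem:lin} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cascade}]
Since $f(0)=0$, we have $\frac\kappa2\norm U_\cE^2\le H(U)-F(0)\le\norm U_\cE^2$. Conservation of $H$ gives the first claim. Comparing with the zero solution in \eqref{nl} shows that $u\in L^2(\R;\cH)$. By the equation also $\ddot u\in L^2(\R;\cH)$. Thus $t\mapsto\Phi_tU$ belongs to $H^1(\R;\cX)$, which gives the other two claims.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part (ii) is now immediate. By \eqref{nl} and the Cauchy--Schwarz inequality, the function
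$\Psi(U)=T^{-1}\int_0^T\cO(u(t))\di t$ satisfies the hypothesis of Lemma \ref{lem:gibbs} with $K=C_0/(\kappa\sqrt T)$. Its mean is $\int\cO\di\mu$ by invariance. So \eqref{LLN} holds with $c_0=\kappa^3/(2C_0^2)$.

For the remaining statements we need three lemmas. Let $\iota\colon\cE\to\cX$ be the embedding. Its adjoint $\iota^*$ is Hilbert--Schmidt, and $\la\xi,k\ra_\cX=\la\iota^*\xi,k\ra_\cE$ for $\xi\in\cX$ and $k\in\cE$.

\begin{lemma}\label{lem:gauss}
The linear flow $(\cX,\mu_0,e^{tB})$ is Bernoulli.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lin} (ii), the formula $(Rh)(s)=e^{sB}h$ defines a bounded injective operator $R\colon\cE\to L^2(\R;\cX)$. It satisfies $Re^{tB}=\tau_tR$, where $\tau_t\varphi=\varphi(\cdot+t)$. Hence $R^*R$ commutes with $e^{tB}$. In the polar decomposition $R=S(R^*R)^{1/2}$, the operator $S$ is therefore an isometry with $Se^{tB}=\tau_tS$.

Let $\cW$ be white noise over $L^2(\R;\cX)$, that is, a linear isometry from this space to centred Gaussian variables. The random vector $Y=\sqrt\theta\sum_n\cW(Se_n)e_n$ has law $\mu_0$. For $\xi\in\cX$ we have, almost surely,
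\[
\la\xi,e^{tB}Y\ra_\cX=\sqrt\theta\,\cW(Se^{-tB}\iota^*\xi)=\sqrt\theta\,\cW(\tau_{-t}S\iota^*\xi).
\]
So $(\cX,\mu_0,e^{tB})$ is a factor of the translation $\cW\mapsto\cW\circ\tau_{-t}$. For $t\ne0$ this translation is a Bernoulli shift, because the restrictions of $\cW$ to consecutive intervals of length $|t|$ are independent and identically distributed. Theorem \ref{thm:orn} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:exist}
The maps $\Omega_t:=e^{tB}\Phi_{-t}$ converge in $L^2(\mu;\cX)$ as $t\to+\infty$. The limit $\Omega$ carries $\mu$ to $\mu_0$, and $\Omega\circ\Phi_s=e^{sB}\Omega$ almost everywhere, for each $s$.
\end{lemma}

\begin{proof}
By \eqref{ode},
\[
\Omega_tU=U+\int_{-t}^0e^{-sB}\big(0,M^{-1}f(u(s))\big)\di s .
\]
Let $(\xi_n)$ be an orthonormal basis of $\cX$ and put $h_n=\iota^*\xi_n$, so that $\sum_n\norm{h_n}_\cE^2<\infty$. For $t'>t>0$ set
\[
\Psi_n(U):=\la\xi_n,\Omega_{t'}U-\Omega_tU\ra_\cX=\int_{-t'}^{-t}\la v_{h_n}(s),f(u(s))\ra\di s .
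\]
We estimate the mean and the variance of $\Psi_n$ separately. Since $\mu$ is invariant and $v_{h_n}=\dot u_{h_n}$,
\[
\int\Psi_n\di\mu=\Big\la u_{h_n}(-t)-u_{h_n}(-t'),\int f(u)\di\mu\Big\ra .
\]
The function $\Psi_n$ is Lipschitz on $\cX$, and Proposition \ref{prop:nl} gives
\[
|\Psi_n(U+k)-\Psi_n(U)|\le\frac{\ell C_0}\kappa\norm{v_{h_n}}_{L^2(-\infty,-t;\cH)}\norm k_\cE .
\]
The variance bound in \eqref{conc} then yields
\[
\int\Psi_n^2\di\mu\le Cr_n(t),\qquad
r_n(t):=\sup_{s\le-t}\norm{u_{h_n}(s)}^2+\norm{v_{h_n}}_{L^2(-\infty,-t;\cH)}^2 ,
\]
with $C$ independent of $n,t,t'$. By Lemma \ref{lem:lin} (ii), $r_n(t)\le C\norm{h_n}_\cE^2$ and $r_n(t)\to0$ as $t\to\infty$. By dominated convergence,
\[
\sup_{t'>t}\int\norm{\Omega_{t'}-\Omega_t}_\cX^2\di\mu\le C\sum_nr_n(t)\longrightarrow0 .
\]
So the limit $\Omega$ exists. The intertwining relation follows from $\Omega_t\circ\Phi_s=e^{sB}\Omega_{t-s}$ and the invariance of $\mu$.

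Finally, let $G$ be bounded and continuous. By invariance of $\mu$,
\[
\int G\circ\Omega_t\di\mu=\int G(e^{tB}U)\,\frac{\mathrm d\mu}{\mathrm d\mu_0}(U)\di\mu_0(U).
\]
Let $t\to\infty$ through the integers. The left side tends to $\int G\circ\Omega\di\mu$. The right side tends to $\int G\di\mu_0$, since $e^B$ is mixing by Lemma \ref{lem:gauss}.
\end{proof}

\begin{lemma}\label{lem:inj}
The map $\Omega$ is injective on a set of full $\mu$-measure.
\end{lemma}

\begin{proof}
Disintegrate $\mu=\int\mu_Y\di\mu_0(Y)$ over $\Omega$, and put $\nu=\int\mu_Y\otimes\mu_Y\di\mu_0(Y)$. Both marginals of $\nu$ equal $\mu$, and $\Omega U=\Omega\tilde U$ for $\nu$-almost every $(U,\tilde U)$. By Lemma \ref{lem:exist} and uniqueness of the disintegration, $\nu$ is invariant under $\Phi_t\times\Phi_t$ for every $t$. Therefore
\[
\delta(t):=\int\norm{e^{tB}(\tilde U-U)}_\cX^2\di\nu=\int\norm{\Omega_t\tilde U-\Omega_tU}_\cX^2\di\nu\longrightarrow0\qquad(t\to+\infty).
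\]
Invariance also shows that the finite number $D^2:=\int\norm{\tilde u(t)-u(t)}^2\di\nu$ does not depend on $t$.

Formula \eqref{duh} remains valid for $k=\tilde U-U\in\cX$, with $u_k(t)$ the first component of $e^{tB}k$. Take its norm in $L^2(\nu;L^2(0,T;\cH))$, use Lemma \ref{lem:lin} (i), and divide by $\sqrt T$. This gives
\[
D\le\Big(\frac1T\int_0^T\delta(t)\di t\Big)^{1/2}+\ell\,\Gamma D .
\]
Letting $T\to\infty$ we get $D=0$. So $\nu$-almost surely $\tilde u(t)=u(t)$ for all rational $t$, hence for all $t$, and by differentiation $\tilde U=U$. Thus $\nu$ is carried by the diagonal, which means that almost every $\mu_Y$ is a Dirac mass.
\end{proof}

Lemmas \ref{lem:exist} and \ref{lem:inj} prove part (i). Together with Lemma \ref{lem:gauss} they show that $(\cX,\mu,\Phi_t)$ is Bernoulli. This completes the proof of Theorem \ref{thm:main}.

\section{Applications}

We return to \eqref{pde}. We take $\cH=L^2$, and $\cV=H^1(\T)$ or $\cV=H^1_0(0,1)$, with
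\[
Mu=\rho u-(bu')',\qquad Lu=cu-(au')' .
\]
On the circle we require $c>0$. Parts (i) and (ii) of Assumption I are then clear. For part (iii), put $m=a/b$. One computes $Lu-M(mu)=(bm'u)'+(c-\rho m)u$, so that
\[
Au=mu+M^{-1}\big((bm'u)'+(c-\rho m)u\big).
\]
The right side is bounded on $L^2$.

If $f(x,u)$ is continuous, and $\ell$-Lipschitz in $u$, then $F(u)=\int\!\int_0^{u(x)}f(x,s)\di s\di x$ is of class $C^1$ on $L^2$ with $\ell$-Lipschitz gradient. It remains to estimate $\Gamma$.

\subsection{An open set of equations on $\T$}

A \emph{Morse function} is a smooth function whose critical points are all nondegenerate.

\begin{theorem}\label{thm:circle}
Let $\rho_0,b_0,m_0\in C^\infty(\T)$ be positive, with $m_0$ a Morse function. There are $\ell_0>0$ and a $C^4$-neighbourhood $\mathcal U$ of $(\rho_0,b_0,m_0b_0,m_0\rho_0)$ with the following property. Let $(\rho,b,a,c)\in\mathcal U$ be smooth, and let $f(x,u)$ be continuous and $\ell_0$-Lipschitz in $u$. Then the Gibbs dynamics of \eqref{pde} on $\T$ is Bernoulli at every temperature and satisfies \eqref{LLN}. If $f(x,0)=0$, every nonzero finite energy solution satisfies \eqref{growth}.
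\end{theorem}

After a rescaling of time this covers, for all large $\Lambda$, the equation
\[
u_{tt}-u_{xxtt}-\Lambda\big((2+\cos x)u_x\big)_x+\Lambda(2+\cos x)u+\sin u=0 .
\]

We write $a=mb$ and $c=m\rho+(c-m\rho)$, and move the small linear term $(c-m\rho)u$ into $f$. This changes neither the equation nor the Gibbs measure. We then have
\begin{equation}\label{pencil}
(L-zM)u=\rho\,(m-z)u-\big(b\,(m-z)u'\big)' .
\end{equation}
Theorem \ref{thm:circle} thus follows from Theorems \ref{thm:main} and \ref{thm:cascade} and the next proposition.

\medskip\noindent{\bf Verification of Assumption II.}

\begin{proposition}\label{prop:LAP}
The constant $\Gamma$ of \eqref{pencil} is bounded for smooth $(\rho,b,m)$ in a $C^4$-neighbourhood of $(\rho_0,b_0,m_0)$.
\end{proposition}

\begin{proof}
Suppose not. Then there are coefficients $(\rho_n,b_n,m_n)\to(\rho_0,b_0,m_0)$ in $C^4$, numbers $z_n\notin\R$ and functions $u_n\in H^1(\T;\C)$ such that, with $p_n=m_n-z_n$ and $\sigma_n=b_np_nu_n'$,
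\begin{equation}\label{contra}
\norm{u_n}_{L^2}=1,\qquad g_n:=\rho_np_nu_n-\sigma_n'\to0\quad\text{in }L^2 .
\end{equation}

\noindent{\sc Step 1: the limit equation.}
Pairing $g_n$ with $u_n$ gives
\[
\int p_n\big(\rho_n|u_n|^2+b_n|u_n'|^2\big)\di x\to0 .
\]
This integral equals $(\bar m_n-z_n)\int(\rho_n|u_n|^2+b_n|u_n'|^2)\di x$ for some $\bar m_n\in m_n(\T)$. Hence, along a subsequence, $z_n\to\lambda\in m_0(\T)$ and
\begin{equation}\label{flux}
|\Im z_n|\int|u_n'|^2\di x\to0 .
\end{equation}
Put $p=m_0-\lambda$. The zero set $\mathcal Z$ of $p$ is finite, and each zero has order one or two.

The derivatives $\sigma_n'$ are bounded in $L^2$, and $\int\sigma_n=-\int(b_np_n)'u_n$ is bounded. So $\sigma_n$ is bounded in $H^1$. Along a further subsequence, $\sigma_n\to\sigma$ uniformly and $u_n\to u$ weakly in $L^2$. Since $u_n'=\sigma_n/(b_np_n)$, we also have $u_n\to u$ in $C^1_{\rm loc}(\T\setminus\mathcal Z)$. In the limit,
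\begin{equation}\label{limit}
\sigma'=\rho_0pu\quad\text{on }\T,\qquad b_0pu'=\sigma\quad\text{on }\T\setminus\mathcal Z .
\end{equation}

\noindent{\sc Step 2: the limit vanishes.}
We first show that $\sigma(x_0)=0$ at each $x_0\in\mathcal Z$. Suppose that the zero is simple. On any small interval around $x_0$, the integral of $|\Im z_n|\,|p_n|^{-2}$ tends to $\pi/|m_0'(x_0)|$. By \eqref{flux}, the integral of $|\Im z_n|\,|p_n|^{-2}|\sigma_n|^2$ tends to zero. Hence $\sigma(x_0)=0$. If the zero is double and $\sigma(x_0)\ne0$, then by \eqref{limit} the function $u$ behaves like a nonzero multiple of $(x-x_0)^{-1}$. This contradicts $u\in L^2$.

Let $j\in\{1,2\}$ be the order of the zero $x_0$. The first equation in \eqref{limit} now gives $|\sigma(x)|\le C|x-x_0|^{j+1/2}$. By the second, $u'$ and $u$ are bounded near $x_0$. Integrate
\[
(\sigma\bar u)'=p\big(\rho_0|u|^2+b_0|u'|^2\big)
\]
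over a component of $\T\setminus\mathcal Z$. The boundary terms vanish and $p$ has a fixed sign there. Thus $u=0$ and $\sigma=0$.

It follows that $u_n\to0$ locally uniformly outside $\mathcal Z$. Since $p_n$ is small near $\mathcal Z$, we get $p_nu_n\to0$ in $L^2$, and by \eqref{contra}
\begin{equation}\label{sig0}
\sigma_n\to0\quad\text{in }H^1(\T).
\end{equation}

\noindent{\sc Step 3: no mass concentrates on $\mathcal Z$.}
Fix $x_0\in\mathcal Z$ and a small $r>0$. If $x_0$ is a simple zero, use $y=m_n(x)-\Re z_n\in[-r,r]$ as a coordinate near $x_0$. Then $|y\,\pa_yu_n|\le C|\sigma_n|\to0$ uniformly, and $u_n\to0$ at $y=\pm r$. The identity
\[
\int_{-r}^r|u_n|^2\di y=\Big[y|u_n|^2\Big]_{-r}^r-2\Re\int_{-r}^ry\,\pa_yu_n\,\bar u_n\di y
\]
shows that $u_n\to0$ in $L^2$ near $x_0$.

If $x_0$ is a double zero, $m_n$ has a nondegenerate critical point $x_n\to x_0$. Use Morse coordinates $y\in[-r,r]$, in which $m_n=m_n(x_n)\pm y^2$. These changes of variable converge in $C^2$. We obtain
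\[
(y^2-\zeta_n^2)\,\pa_yu_n=h_n,\qquad
\zeta_n^2=\pm\big(z_n-m_n(x_n)\big),\qquad
h_n=\pm\frac{\sigma_n}{b_n}\frac{\mathrm dx}{\mathrm dy}.
\]
Here $\zeta_n\notin\R$ and $\zeta_n\to0$. By \eqref{sig0}, $h_n\to0$ in $H^1$, and again $u_n\to0$ at $y=\pm r$. Lemma \ref{lem:ode} gives $u_n\to0$ in $L^2$ near $x_0$.

Altogether $u_n\to0$ in $L^2(\T)$, contradicting \eqref{contra}.
\end{proof}

\begin{remark}\label{rem:nec}
Neither the variation of $m$ nor a restriction on $f$ can be dispensed with. Take $a=mb$ and $c=m\rho$. If $m$ is constant and $f=0$, every solution is periodic. For any $m$, if $f=\rho(1-m)u$, then $q=\int\rho u\di x$ satisfies $\ddot q+q=0$. So $q^2+\dot q^2$ is a nonconstant first integral, and the Gibbs measure is not ergodic.
\end{remark}

\subsection{The regularized sine-Gordon equation on an interval}

On an interval the Green function of the principal part is explicit. This gives a numerical bound for $\Gamma$, and an example with no small parameter.

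\begin{theorem}\label{thm:SG}
At every temperature, the Gibbs dynamics of \eqref{SG} is Bernoulli and satisfies \eqref{LLN}. Every nonzero finite energy solution of \eqref{SG} satisfies \eqref{growth}.
\end{theorem}

\noindent{\bf Verification of Assumptions II and III.}
For $\zeta\in\C\setminus[0,1]$ define $P_\zeta u=-((x-\zeta)u')'$ on $H^1_0(0,1)$, and let $\delta=\operatorname{dist}(\zeta,[0,1])$.

\begin{lemma}\label{lem:green}
The operator $P_\zeta$ is invertible, and
\[
\norm{P_\zeta^{-1}}_{L^2\to L^2}\le\min\Big(1+\frac2\pi,\ \frac1{\pi^2\delta}\Big).
\]
\end{lemma}

\begin{proof}
We have $|\int(x-\zeta)|u'|^2\di x|\ge\delta\norm{u'}^2\ge\pi^2\delta\norm u^2$. This gives invertibility and the second bound.

For the first bound, take smooth $g_1,g_2$ of norm one, with primitives $G_1,G_2$. Write $[G]=\int_0^1G(x)(x-\zeta)^{-1}\di x$, and note that $[1]=\log(1-1/\zeta)\ne0$. The function $u=P_\zeta^{-1}g_1$ satisfies $(x-\zeta)u'=[G_1]/[1]-G_1$, the constant being fixed by $\int u'=0$. Hence
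\[
\beta(\zeta):=\int_0^1ug_2\di x=[G_1G_2]-\frac{[G_1][G_2]}{[1]}
\]
for any choice of the primitives. The function $\beta$ is holomorphic outside $[0,1]$ and vanishes at infinity. By the maximum principle it suffices to show that $\limsup|\beta(\zeta)|\le1+2/\pi$ as $\zeta\to x_0$, for each $x_0\in[0,1]$.

Choose the primitives that vanish at $x_0$. If $G=(x-x_0)\tilde G$ with $\tilde G$ smooth, then
\[
[G]=\int_0^1\tilde G\di x+(\zeta-x_0)[\tilde G],\qquad
|[\tilde G]|\le C\big(1+\big|\log|\zeta-x_0|\big|\big).
\]
So $[G]\to\int G/(x-x_0)\di x$ for $G=G_1$, $G_2$ and $G_1G_2$. Since $|G_i(x)|\le|x-x_0|^{1/2}$, the limit of $[G_1G_2]$ has modulus at most $1$. By Fubini's theorem the limit of $[G_i]$ is
\[
\int_0^{x_0}g_i(y)\log\frac{x_0}{x_0-y}\di y+\int_{x_0}^1g_i(y)\log\frac{1-x_0}{y-x_0}\di y .
\]
Its modulus is at most $\sqrt2$, because $\int_0^1\log^2y\di y=2$. Finally $\liminf|[1]|\ge\pi$. Indeed $|\Im[1]|\to\pi$ if $0<x_0<1$, and $|[1]|\to\infty$ at the endpoints. These three bounds prove the claim.
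\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SG}]
Here $Mu=u-4u''$, $Lu=-((1+4x)u')'$ and $\ell=1$. With $\zeta=z-\frac14$,
\[
L-zM=4\Big(P_\zeta-\frac z4\Big),\qquad|z|\le\frac54+\delta .
\]
Since $1+2/\pi<5/3$, Lemma \ref{lem:green} gives
\[
\frac{|z|}4\norm{P_\zeta^{-1}}\le\frac14\Big(\frac54\cdot\frac53+\frac1{\pi^2}\Big)<\frac59 .
\]
By the Neumann series,
\[
\Gamma\le\frac14\cdot\frac53\cdot\frac94=\frac{15}{16}<1 .
\]
So Assumptions I--III hold, and Theorems \ref{thm:main} and \ref{thm:cascade} apply.
\end{proof}

\appendix

\section{Two classical theorems}

By a Bernoulli shift we mean the shift on $(Q,\mathsf p)^\Z$, where $(Q,\mathsf p)$ is a standard probability space. Infinite entropy is allowed.

\begin{theorem}[Ornstein \cite{O1,O2}]\label{thm:orn}
Every nontrivial factor of a Bernoulli shift is isomorphic to a Bernoulli shift.
\end{theorem}

The next result is the Bakry--\'Emery criterion combined with Herbst's argument; see \cite[Chapters 4 and 5]{BGL}.

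\begin{theorem}\label{thm:BE}
Let $\mathsf m=e^{-W}\mathrm dx$ be a probability measure on a finite dimensional Euclidean space, with $W-\frac\eta2|x|^2$ convex for some $\eta>0$. If $\Psi$ is $K$-Lipschitz and has mean $\bar\Psi$, then
\[
\int(\Psi-\bar\Psi)^2\di\mathsf m\le\frac{K^2}\eta,\qquad
\int e^{s(\Psi-\bar\Psi)}\di\mathsf m\le e^{s^2K^2/(2\eta)}\quad(s\in\R).
\]
\end{theorem}

\section{An estimate at a double turning point}

\begin{lemma}\label{lem:ode}
Let $r>0$. There are $d_0,C>0$ such that the following holds. Suppose that $\zeta\notin\R$, $|\zeta|\le d_0$, and that $u,h\in H^1(-r,r)$ satisfy $(y^2-\zeta^2)u'=h$. Then
\[
\norm u_{L^2(-r,r)}\le CN,\qquad N:=\norm{h'}_{L^2(-r,r)}+|u(r)|+|u(-r)| .
\]
\end{lemma}

\begin{proof}
Put $d=|\zeta|$, $I=[-2d,2d]$ and $J=[-r,r]\setminus I$. On $I$ define
\[
\chi(y)=1+\Big|\log\frac{|y-\zeta|}d\Big|+\Big|\log\frac{|y+\zeta|}d\Big| .
\]
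Then $\chi(2d)\le C$ and $\int_I\chi^2\le Cd$. For $k\in H^1(I)$ and $y\in I$ we claim that
\begin{equation}\label{inner}
\Big|\int_{-2d}^y\frac{k(s)}{s^2-\zeta^2}\di s\Big|\le\frac Cd\Big(\sup_I|k|+\sqrt d\,\norm{k'}_{L^2(I)}\Big)\chi(y).
\end{equation}
To see this, write $(s^2-\zeta^2)^{-1}=(2\zeta)^{-1}\big((s-\zeta)^{-1}-(s+\zeta)^{-1}\big)$, and in the two terms subtract from $k$ its value at $\pm\Re\zeta$. The constants integrate to logarithms. The remainders are bounded by $\norm{k'}_{L^2(I)}|s\mp\Re\zeta|^{-1/2}$, which gives \eqref{inner}.

We first estimate $h(0)$. The function $k=h-h(0)$ satisfies $|k(y)|\le|y|^{1/2}N$. Use \eqref{inner} on $I$, and the inequality $|y^2-\zeta^2|\ge\frac34y^2$ on $J$. This yields
\[
\Big|u(r)-u(-r)-h(0)\int_{-r}^r\frac{\mathrm dy}{y^2-\zeta^2}\Big|\le Cd^{-1/2}N .
\]
The integral of $(y^2-\zeta^2)^{-1}$ over $\R$ has modulus $\pi/d$. So the integral over $(-r,r)$ has modulus at least $1/d$ when $d_0$ is small. Hence $|h(0)|\le C\sqrt d\,N$.

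By Hardy's inequality,
\[
\norm{yu'}_{L^2(J)}\le C\norm{h/y}_{L^2(J)}\le C\big(\norm{h'}_{L^2(-r,r)}+d^{-1/2}|h(0)|\big)\le CN .
\]
Insert this in the identity
\[
2d\,|u(2d)|^2+\int_{2d}^r|u|^2\di y=r|u(r)|^2-2\Re\int_{2d}^ryu'\bar u\di y
\]
and in its analogue for negative $y$. We obtain $\norm u_{L^2(J)}+\sqrt d\,|u(\pm2d)|\le CN$.

Finally, \eqref{inner} with $k=h$ gives $|u(y)|\le Cd^{-1/2}N\chi(y)$ on $I$. Therefore $\norm u_{L^2(I)}\le CN$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem{Bar} E.~M.~Barston. Electrostatic oscillations in inhomogeneous cold plasmas. \emph{Ann. Physics}, 29:282--303, 1964.

\bibitem{BC} M.~M.~Bogdan and O.~V.~Charkina. Dynamics of bound soliton states in regularized dispersive equations. arXiv:2008.04062.

\bibitem{BM} D.~D.~Botvich and V.~A.~Malyshev. Unitary equivalence of temperature dynamics for ideal and locally perturbed Fermi-gas. \emph{Comm. Math. Phys.}, 91:301--312, 1983.

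\bibitem{Bou} J.~Bourgain. Periodic nonlinear Schr\"odinger equation and invariant measures. \emph{Comm. Math. Phys.}, 166:1--26, 1994.

\bibitem{BDNY} B.~Bringmann, Y.~Deng, A.~R.~Nahmod and H.~Yue. Invariant Gibbs measures for the three dimensional cubic nonlinear wave equation. \emph{Invent. Math.}, 236, 2024. arXiv:2205.03893.

\bibitem{CSR} Y.~Colin de Verdi\`ere and L.~Saint-Raymond. Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0. \emph{Comm. Pure Appl. Math.}, 73:421--462, 2020.

\bibitem{DZ} S.~Dyatlov and M.~Zworski. Microlocal analysis of forced waves. \emph{Pure Appl. Anal.}, 1:359--384, 2019.

\bibitem{FPU} E.~Fermi, J.~Pasta and S.~Ulam. Studies of nonlinear problems. Los Alamos report LA-1940, 1955.

\bibitem{Fr} L.~Friedlander. An invariant measure for the equation $u_{tt}-u_{xx}+u^3=0$. \emph{Comm. Math. Phys.}, 98:1--16, 1985.

\bibitem{JP} V.~Jak\v si\'c and C.-A.~Pillet. Ergodic properties of classical dissipative systems I. \emph{Acta Math.}, 181:245--282, 1998.

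\bibitem{Kato} T.~Kato. Wave operators and similarity for some non-selfadjoint operators. \emph{Math. Ann.}, 162:258--279, 1966.

\bibitem{LL} O.~E.~Lanford and J.~L.~Lebowitz. Time evolution and ergodic properties of harmonic systems. In \emph{Dynamical systems, theory and applications}, Lecture Notes in Physics 38, 144--177. Springer, 1975.

\bibitem{LRS} J.~L.~Lebowitz, H.~A.~Rose and E.~R.~Speer. Statistical mechanics of the nonlinear Schr\"odinger equation. \emph{J. Stat. Phys.}, 50:657--687, 1988.

\bibitem{Maa} H.~Maassen. Return to thermal equilibrium by the solution of a quantum Langevin equation. \emph{J. Stat. Phys.}, 34:239--262, 1984.

\bibitem{Mas} A.~Maspero. Growth of Sobolev norms in linear Schr\"odinger equations as a dispersive phenomenon. \emph{Adv. Math.}, 411:108800, 2022.

\bibitem{McK} H.~P.~McKean. Statistical mechanics of nonlinear wave equations. 3. Metric transitivity for hyperbolic sine-Gordon. \emph{J. Stat. Phys.}, 79:731--737, 1995.

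\bibitem{MV} H.~P.~McKean and K.~L.~Vaninsky. Statistical mechanics of nonlinear wave equations. In \emph{Trends and perspectives in applied mathematics}, 239--264. Springer, 1994.

\bibitem{O1} D.~S.~Ornstein. Factors of Bernoulli shifts are Bernoulli shifts. \emph{Adv. Math.}, 5:349--364, 1970.

\bibitem{O2} D.~S.~Ornstein. \emph{Ergodic theory, randomness, and dynamical systems}. Yale University Press, 1974.

\bibitem{Ros} P.~Rosenau. Dynamics of nonlinear mass-spring chains near the continuum limit. \emph{Phys. Lett. A}, 118:222--227, 1986.

\bibitem{Tol} L.~Tolomeo. Unique ergodicity for a class of stochastic hyperbolic equations with additive space-time white noise. \emph{Comm. Math. Phys.}, 377:1311--1347, 2020.

\bibitem{WZZ} D.~Wei, Z.~Zhang and W.~Zhao. Linear inviscid damping and vorticity depletion for shear flows. \emph{Ann. PDE}, 5, article 3, 2019.

\end{thebibliography}

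\end{document}
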